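\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}

\def\SG{{\mathfrak S}}
\def\KK{{\mathbb K}}
\def\EQSym{{\it EQSym}}
\def\ESym{{\bf ESym}}
\def\SGQSym{{\it \SG QSym}}
\def\SGSym{{\bf \SG Sym}}
\def\PhiSym{{\bf {\Phi}Sym}}
\def\FQSym{{\bf FQSym}}
\def\bS{{\bf S}}
\def\bP{{\bf P}}
\def\cG{{\mathcal G}}
\def\cF{{\mathcal F}}
\def\cC{{\mathcal C}}
\def\Std{{\rm Std}}

\title[An explicit isomorphism for permutations and trees]
{An explicit isomorphism between\\ Hopf algebras of permutations and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert, Novelli and Thibon proved that the dual of their commutative Hopf
algebra of permutations is isomorphic to the Grossman--Larson algebra of
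heap-ordered trees. We give a direct proof: a permutation is encoded by a
forest, and is sent to the sum of all forests containing that one. The same
calculation gives their realization by biwords, and a short recursion yields
free generators of the primitive Lie algebra. The isomorphisms hold over any
commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Several cocommutative Hopf algebras have rank $n!$ in degree $n$. Among them are
the algebra $H_O$ of heap-ordered trees of Grossman and Larson~\cite{GL1}, and
the algebra $\SGSym$ of Hivert, Novelli and Thibon~\cite{HNT,HNT2}, which is
dual to an algebra of commutative polynomials indexed by permutations. The
central result of~\cite{HNT} (Theorem~3.4, Corollary~3.5 and Theorem~4.6 there)
is that, over a field of characteristic zero,
\begin{equation}
\label{main}
\SGSym\simeq H_O\simeq\PhiSym\simeq U(L),
\end{equation}
where $\PhiSym$ is an algebra of biwords, and $L$, the primitive Lie algebra
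of $\SGSym$, is free on a set indexed by connected permutations.

The known proofs of $\SGSym\simeq H_O$ go through structure theory. One first
needs the freeness of $H_O$ as an algebra~\cite{GL1,AS}. The free generators on
both sides are then made primitive by the Eulerian idempotent, and matched
degree by degree~\cite{HNT,ABT}. This second step can be replaced by an appeal
to the classification of free cocommutative Hopf algebras by their dimensions,
due to Aliniaeifard and Thiem (see~\cite[Section~4]{AGGSZ}). Both versions
require characteristic zero. There is also a bijection between trees and
permutations which preserves the coproduct~\cite{GL2}, but it carries the
product of $\SGSym$ to a second product on trees, different from grafting.

This note shows that a single summation turns one product into the other
without changing the coproduct. If $F(\sigma)$ is the forest corresponding to
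$\sigma$, and $m_Y$ the basis element of $H_O$ encoded by a forest $Y$, then
\begin{equation}
\bS^\sigma\longmapsto\sum_{Y\supseteq F(\sigma)} m_Y
\end{equation}
is a Hopf isomorphism (Theorem~\ref{thm-GL}). The proof consists in comparing
the terms of two pairs of sums. It involves no freeness theorem, no Lie algebra
and no division. The same comparison deals with $\PhiSym$
(Theorem~\ref{thm-Phi}). The assertion on $L$, and its analogue for
endofunctions~\cite[Theorem~2.5]{HNT}, are proved independently in the last
section. Only definitions are taken from~\cite{HNT}.

Changes of basis of this kind are familiar. They relate monomial functions and
power sums in noncommuting variables~\cite{BHRZ}, and are used for graphs and
other species in~\cite{AM,San}. Edge inclusion of labelled forests appears
in~\cite{FNT}, with a different coproduct, and Li~\cite{Li} applies M\"obius
inversion to yet another algebra of permutations isomorphic to $H_O$. The map of
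Theorem~\ref{thm-Phi} is the one given by the basis $\bS''$ of~\cite{HNT}. The
primitive elements of Section~\ref{sec-prim} are given by the formula found for
set partitions by Lauve and Mastnak~\cite{LM}, and independently by Fisher; we
replace the cancellation argument of~\cite{LM} by an induction. The point which
appears to be new is that the grafting product of heap-ordered trees belongs to
this setting (Proposition~\ref{prop-GL}).

\medskip
Unless otherwise stated, the ground ring $\KK$ is an arbitrary commutative ring.
We write $[n]=\{1,\ldots,n\}$, and $A^c$ for the complement of a subset $A$ in
the ambient interval. To \emph{standardize} an object labelled by a finite set
$A$ of integers is to relabel it by the increasing bijection $A\to[\,|A|\,]$.

\section{Hopf algebras of endofunctions and permutations}

\subsection{The commutative algebras}

Consider commuting variables $x_{ij}$ $(i,j\geq1)$ subject to
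$x_{ij}x_{ik}=0$ for all $i,j,k$. With a map $u$ from a finite set $I$ of
positive integers to itself, associate the monomial
$x_u=\prod_{i\in I}x_{i\,u(i)}$. These monomials are linearly independent. The
product $x_ux_v$ is $x_{u\cup v}$ if $u$ and $v$ have disjoint domains, and zero
otherwise. For $f:[n]\to[n]$, let $M_f$ be the formal sum of the $x_u$ such that
$u$ standardizes to $f$.

Say that $A\subseteq[n]$ is \emph{closed} for $h:[n]\to[n]$ if $h$ maps each of
$A$ and $A^c$ into itself, and then write $h_A$ for the standardized restriction
of $h$ to $A$. The closed subsets of a permutation are the unions of its cycles.
Multiplying monomials, we get
\begin{equation}
M_fM_g=\sum_h \#\{A \text{ closed for } h \mid h_A=f,\ h_{A^c}=g\}\ M_h.
\end{equation}
So the $M_f$ are a basis of an algebra $\EQSym$, and those indexed by
permutations span a subalgebra $\SGQSym$. Both are given the coproduct
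$\Delta M_h=\sum_{f\bullet g=h}M_f\otimes M_g$. Here, for $f$ defined on $[n]$,
the \emph{shifted concatenation} $f\bullet g$ sends $i\leq n$ to $f(i)$, and
$n+i$ to $n+g(i)$.

\subsection{Duality}

The graded duals are denoted by $\ESym$ and $\SGSym$. In the basis $\bS^f$ dual
to $M_f$, the operations of either one read
\begin{equation}
\label{ops}
\bS^f\bS^g=\bS^{f\bullet g},\qquad
\Delta\bS^h=\sum_{A\text{ closed}}\bS^{h_A}\otimes\bS^{h_{A^c}}.
\end{equation}
The closed subsets of $f\bullet g$ are the $A\cup(n+B)$ with $A$ closed for $f$
and $B$ closed for $g$, the corresponding restriction being $f_A\bullet g_B$.
Hence $\Delta$ is multiplicative. All four algebras are thus graded connected
bialgebras, that is, Hopf algebras.

A nonempty endofunction is \emph{connected} if it is not the shifted
concatenation of two nonempty ones. Cutting at every $k$ such that $[k]$ is
closed gives the unique factorization of an endofunction into connected ones.

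\section{A change of basis for graphs}

An \emph{edge} will be a word of length at least two without repeated letters,
and a \emph{graph} on $[n]$ a set of edges with letters in $[n]$. For trees, only
edges of length two will be needed.

Let $X$ be a graph on $[n]$. For any $A\subseteq[n]$, let $X_A$ be the graph
obtained by keeping the edges whose letters all lie in $A$, and standardizing the
vertex set $A$. We say that $A$ is \emph{closed} for $X$ if no edge meets both
$A$ and $A^c$. If $Y$ is a graph on $[k]$, then $X\bullet Y$ is the graph on
$[n+k]$ formed by the edges of $X$ and those of $Y$ shifted by $n$.

Call a nonempty family $\cG$ of graphs \emph{admissible} if
\begin{enumerate}
\item[(a)] $X_A\in\cG$ for all $X\in\cG$ and all subsets $A$;
\item[(b)] a graph $X$ is in $\cG$ as soon as $X_A,X_{A^c}\in\cG$ for some
closed subset $A$.
\end{enumerate}
In particular, $\cG$ is stable under $\bullet$. Let $\cG_n$ be the set of its
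graphs on $[n]$, and $H(\cG)$ the free module with basis $(m_X)_{X\in\cG}$. For
$X\in\cG_n$ and $Y\in\cG_k$, set
\begin{equation}
\label{ops-m}
m_Xm_Y=\sum_{\substack{Z\in\cG_{n+k}\\ Z_{[n]}=X,\ Z_{[n]^c}=Y}}m_Z,
\qquad
\Delta m_X=\sum_{A\text{ closed}}m_{X_A}\otimes m_{X_{A^c}},
\end{equation}
and
\begin{equation}
p_X=\sum_{Z\in\cG_n,\ Z\supseteq X}m_Z.
\end{equation}

\begin{proposition}
\label{prop-zeta}
If $\cG$ is admissible, the $p_X$ form a basis of $H(\cG)$, and
\begin{equation}
\label{ops-p}
p_Xp_Y=p_{X\bullet Y},\qquad
\Delta p_X=\sum_{A\text{ \rm closed}}p_{X_A}\otimes p_{X_{A^c}}.
\end{equation}
\end{proposition}

\begin{proof}
The change of basis is unitriangular for inclusion.

By (a), $p_Xp_Y$ is the sum, without multiplicities, of the $m_Z$ such that
$Z_{[n]}\supseteq X$ and $Z_{[n]^c}\supseteq Y$. These two conditions say that
$Z\supseteq X\bullet Y$.

Next, $\Delta p_X$ is the sum of the $m_{Z_A}\otimes m_{Z_{A^c}}$ over all pairs
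$(A,Z)$ such that $Z\supseteq X$ and $A$ is closed for $Z$. Fix $A$. If it is not
closed for $X$, there is no such $Z$. If it is, then by (a) and (b), choosing $Z$
amounts to choosing independently $Z_A\supseteq X_A$ and
$Z_{A^c}\supseteq X_{A^c}$ in $\cG$. The contribution of $A$ is therefore
$p_{X_A}\otimes p_{X_{A^c}}$.
\end{proof}

\section{Two realizations of $\SGSym$}

\subsection{Heap-ordered trees}

A \emph{heap-ordered tree} of degree $n$ is a tree on $\{0,\ldots,n\}$, rooted
at $0$, in which each child is larger than its parent. Its \emph{branches} are
the subtrees rooted at the children of $0$. These trees are a basis of
$H_O$~\cite{GL1,GL2}. If $t'$ has degree $k$, the product $tt'$ is obtained by
adding $k$ to the labels of the branches of $t$, and summing over all ways of
attaching each of these branches to a vertex of $t'$, the root included. The
coproduct of $t$ is the sum over all ways of distributing its branches between
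two trees, whose nonzero labels are then standardized.

We encode a tree of degree $n$ by deleting its root and replacing each label $i$
by $n+1-i$. The result is a forest on $[n]$ in which parents are larger than
their children. Write $ij$ for the edge from a child $i$ to its parent $j$. Our
trees are then in bijection with the family $\cF$ of graphs whose edges are of
the form $ij$ with $i<j$, no two of them having the same first letter. This
family clearly satisfies (a) and (b).

\begin{proposition}
\label{prop-GL}
This encoding identifies $H_O$ with $H(\cF)$.
\end{proposition}

\begin{proof}
Closed subsets are unions of branches, so the coproducts agree.

Let $X\in\cF_n$ and $Y\in\cF_k$ encode $t$ and $t'$. The terms of $tt'$ are
encoded by the forests obtained from $X\bullet Y$ by choosing, for each root of
$X$, either a parent in $[n]^c$ or no parent. (The last choice corresponds to
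attaching the branch to $0$.) These forests are distinct, and satisfy
$Z_{[n]}=X$ and $Z_{[n]^c}=Y$. Conversely, let $Z\in\cF_{n+k}$ satisfy these two
equalities. An edge of $Z$ meeting both $[n]$ and $[n]^c$ has its child in $[n]$.
This child has no other parent, so it is a root of $X$. Hence $Z$ is one of the
above forests, and the product is~\eqref{ops-m}.
\end{proof}

For $\sigma\in\SG_n$, let $F(\sigma)\in\cF_n$ be the forest in which the parent
of $i$ is the first term larger than $i$ in the sequence
$\sigma(i),\sigma^2(i),\ldots$, if there is one. Up to conventions, this is the
classical correspondence between permutations and increasing
trees~\cite{St,GL2}.

\begin{theorem}
\label{thm-GL}
The linear map $\bS^\sigma\mapsto p_{F(\sigma)}$ is an isomorphism of graded Hopf
algebras from $\SGSym$ onto $H_O$.
\end{theorem}

\begin{proof}
The cycles of a permutation are built in exactly one way by inserting
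$n,n-1,\ldots,1$ in turn, each letter being either put in a new cycle or placed
just before a letter $j$ already present. It is a root of $F(\sigma)$ in the
first case, and has parent $j$ in the second. So $F$ is a bijection from $\SG_n$
onto $\cF_n$.

The parent of $i$ lies in the cycle of $i$, and the only root in a cycle is its
maximum. Thus the trees of $F(\sigma)$ have the same vertex sets as the cycles of
$\sigma$, so that $\sigma$ and $F(\sigma)$ have the same closed subsets. Since
$F$ is computed within each cycle by comparing letters, we have
$F(\sigma_A)=F(\sigma)_A$ for closed $A$, and
$F(\sigma\bullet\tau)=F(\sigma)\bullet F(\tau)$. Hence $F$ turns~\eqref{ops}
into~\eqref{ops-p}.
\end{proof}

Any subset of a forest is a forest, so the inverse change of basis is given by
inclusion-exclusion: $m_X=\sum_{Z\supseteq X}(-1)^{|Z|-|X|}p_Z$.

\begin{example}
{\rm
Writing permutations as words, and forests on $[3]$ as lists of edges,
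\begin{equation}
\begin{aligned}
\bS^{123}&\mapsto m_\emptyset+m_{12}+m_{13}+m_{23}+m_{12,23}+m_{13,23},\\
\bS^{132}&\mapsto m_{23}+m_{12,23}+m_{13,23},\\
\bS^{213}&\mapsto m_{12}+m_{12,23},\qquad \bS^{231}\mapsto m_{12,23},\\
\bS^{321}&\mapsto m_{13}+m_{13,23},\qquad \bS^{312}\mapsto m_{13,23}.
\end{aligned}
\end{equation}
The image of $\bS^{132}=\bS^1\bS^{21}$ shows the three ways of grafting a vertex
on the heap-ordered chain of degree two.
}
\end{example}

\subsection{Biwords}

Let $w=a_{i_1j_1}\cdots a_{i_nj_n}$ be a word in noncommuting variables $a_{ij}$
$(i,j\geq1)$. Group the positions $r\in[n]$ according to the value of $i_r$. List
each group by increasing $j_r$, breaking ties from left to right, and read each
list as a cycle. This gives a permutation $c(w)\in\SG_n$. The basis
of~\cite[Section~4.1]{HNT} and its coproduct can then be written
\begin{equation}
\phi_\sigma=\sum_{c(w)=\sigma}w,\qquad
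\Delta\phi_\sigma=\sum_{A\text{ closed}}\phi_{\sigma_A}\otimes\phi_{\sigma_{A^c}}.
\end{equation}
The $\phi_\sigma$ are sums over disjoint nonempty sets of words, so they are
linearly independent. Their span is $\PhiSym$.

Let $C(\sigma)$ be the graph whose edges are the words of length at least two
obtained by writing a cycle of $\sigma$ from any starting point, and erasing any
set of letters.

\begin{theorem}
\label{thm-Phi}
$\PhiSym$ is stable under the product of words, and the linear map
\begin{equation}
\bS^\sigma\longmapsto\sum_{C(\tau)\supseteq C(\sigma)}\phi_\tau
\qquad(\sigma,\tau\in\SG_n)
\end{equation}
is an isomorphism of graded Hopf algebras from $\SGSym$ onto $\PhiSym$.
\end{theorem}

\begin{proof}
Extend the notation $\sigma_A$ to all subsets $A$, by erasing the letters of
$A^c$ from the cycles of $\sigma$ and standardizing. Then
$C(\sigma)_A=C(\sigma_A)$, and $C(\sigma\bullet\tau)=C(\sigma)\bullet C(\tau)$.
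The edges of $C(\sigma)$ which are maximal for the subword order spell the
nontrivial cycles of $\sigma$. So $C$ is injective, and $\sigma$ and $C(\sigma)$
have the same closed subsets. The family $\cC$ of all $C(\sigma)$ therefore
satisfies (a). It also satisfies (b), since permutations of $A$ and of $A^c$
combine into a permutation of $[n]$. Thus $C$ turns~\eqref{ops}
into~\eqref{ops-p}, and $\bS^\sigma\mapsto p_{C(\sigma)}$ is an isomorphism onto
$H(\cC)$.

Now, the subword of $w$ at the positions of $A$ has permutation $c(w)_A$.
Applying this to a prefix and to the remaining suffix, we see that for
$\alpha\in\SG_n$, the product $\phi_\alpha\phi_\beta$ is the sum of the
$\phi_\gamma$ such that $\gamma_{[n]}=\alpha$ and $\gamma_{[n]^c}=\beta$. So
$m_{C(\sigma)}\mapsto\phi_\sigma$ identifies $H(\cC)$ with $\PhiSym$.
\end{proof}

\begin{example}
{\rm
The image of $\bS^{321}$ is $\phi_{321}+\phi_{231}+\phi_{312}$.
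}
\end{example}

A second map is proposed in~\cite[Section~4.1]{HNT}, namely the algebra morphism
sending $\bS^\sigma$ to $\phi_\sigma$ for connected $\sigma$. It does not
preserve the coproduct. Indeed, it sends $\bS^{12}$ to $\phi_{12}+\phi_{21}$, so
that the image of $\Delta\bS^{4231}$ is
$\Delta\phi_{4231}+2\,\phi_{21}\otimes\phi_{21}$. The statement~\eqref{main} is
not affected.

\section{Primitive elements}
\label{sec-prim}

For $f:[n]\to[n]$ with $n\geq1$, define $\bP^f$ by the recursion
\begin{equation}
\label{rec}
\bS^f=\sum_{A\text{ closed},\ 1\in A}\bP^{f_A}\,\bS^{f_{A^c}},
\end{equation}
in which the term $A=[n]$ is $\bP^f$ itself. This is the usual relation between
moments and cumulants. By induction, $\bP^f$ is homogeneous of degree $n$, and
lies in $\SGSym$ when $f$ is a permutation.

\begin{theorem}
\label{thm-prim}
Each $\bP^f$ is primitive. Those indexed by connected endofunctions freely
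generate the algebra $\ESym$, and those indexed by connected permutations freely
generate $\SGSym$.
\end{theorem}

\begin{proof}
Fix $f$, and abbreviate $\bS^{f_A}$ and $\bP^{f_A}$ to $\bS_A$ and $\bP_A$. All
subsets below are closed for $f$. In each term of
$\Delta\bS^f=\sum_{U\sqcup V=[n]}\bS_U\otimes\bS_V$, exactly one of $U,V$
contains $1$. Expanding the corresponding factor by~\eqref{rec} gives
\begin{equation}
\begin{aligned}
\Delta\bS^f
&=\sum_{A\ni1}\ \sum_{U\sqcup V=A^c}
  \bigl(\bP_A\bS_U\otimes\bS_V+\bS_U\otimes\bP_A\bS_V\bigr)\\
&=\sum_{A\ni1}(\bP_A\otimes1+1\otimes\bP_A)\,\Delta\bS_{A^c}.
\end{aligned}
\end{equation}
On the other hand, applying $\Delta$ to~\eqref{rec} gives
$\Delta\bS^f=\sum_{A\ni1}\Delta\bP_A\,\Delta\bS_{A^c}$. By induction on $n$, the
terms with $A\neq[n]$ agree in the two expressions. So do the remaining ones,
which means that $\bP^f$ is primitive.

By~\eqref{rec}, $\bP^f-\bS^f$ is a combination of products of two elements of
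positive degree, hence of $\bS^g$ with $g$ not connected. So if
$f=f_1\bullet\cdots\bullet f_r$ with all $f_i$ connected, the product
$\bP^{f_1}\cdots\bP^{f_r}$ is $\bS^f$ plus a combination of $\bS^g$ of the same
degree having more than $r$ connected factors. By unitriangularity, these products
form a basis of $\ESym$, and of $\SGSym$ when $f$ runs over permutations.
\end{proof}

\begin{example}
{\rm
\begin{equation}
\bP^{321}=\bS^{321}-\bS^{213},\qquad
\bP^{4231}=\bS^{4231}-2\,\bS^{3214}+\bS^{2134}.
\end{equation}
}
\end{example}

Together with Theorems~\ref{thm-GL} and~\ref{thm-Phi}, this shows that over any
commutative ring, $\SGSym$, $H_O$ and $\PhiSym$ are all isomorphic to the free
associative algebra on connected permutations, with primitive generators.

To state this in terms of Lie algebras, recall two classical facts about a free
associative algebra $\KK\langle E\rangle$ over a field of characteristic
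zero~\cite[Theorems~0.5 and~1.4]{Reu}. The Lie subalgebra generated by $E$ is free
on $E$, and has $\KK\langle E\rangle$ as enveloping algebra. It is also the set
of all primitive elements, for the coproduct making the letters primitive. Taking
for $E$ the generators of Theorem~\ref{thm-prim}, we obtain the remaining part
of~\eqref{main}.

\begin{corollary}
Over a field of characteristic zero, the primitive Lie algebra $L$ of $\SGSym$ is
free on the $\bP^\sigma$ with $\sigma$ connected, and $\SGSym=U(L)$. The same
holds for $\ESym$, with connected endofunctions.
\qed
\end{corollary}

Finally, Aguiar and Sottile~\cite{AS} show that over any field, the graded Hopf
algebra associated with the coradical filtration of the Malvenuto--Reutenauer
algebra $\FQSym$ is the shuffle Hopf algebra on permutations without global
descents. These are the mirror images of the connected permutations. By
Theorem~\ref{thm-prim}, its graded dual is isomorphic to $\SGSym$, hence to
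$H_O$. The identifications of this dual with $H_O$ in~\cite{AS}, and with
$\SGSym$ in~\cite{HNT}, thus hold in every characteristic.

\end{document}
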